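\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand\C{\mathbb{C}}
\newcommand\cA{\mathcal{A}}
\newcommand\one{\mathbf{1}}
\newcommand\ket[1]{|#1\rangle}
\DeclareMathOperator\End{End}
\DeclareMathOperator\Ann{Ann}
\DeclareMathOperator\tr{tr}

\begin{document}
\title{A classification of multipartite free-fermion entanglement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the pure fermionic Gaussian states, which are the states of the swap-free fragment of the fermionic ZW calculus, up to stochastic local operations and classical communication (SLOCC). The number of parties and the number of modes of each party are arbitrary, and the local operations need not be Gaussian. We attach to each state an arrangement of subspaces, of dimension at most the number of modes, and prove that it is a complete invariant. Consequently, SLOCC equivalent Gaussian states are always equivalent under Gaussian operations; neither extra copies nor arbitrary catalysts create new equivalences; and equivalence is decidable in time polynomial in the number of modes and parties. The main step is to show that an arrangement is determined by its exterior algebra, even after the grading is forgotten. We deduce a unique factorisation theorem. As an application, we show that every tripartite Gaussian state is equivalent to a unique product of W states, EPR pairs and at most one GHZ state, while the classification is tame for four parties and wild for five.
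\end{abstract}

\maketitle

\section*{Introduction}

The ZW calculus goes back to a proposal of Coecke and Kissinger~\cite{CK} to understand multipartite entanglement by assembling states from a few basic ones. Its fermionic version was axiomatised by de Felice, Hadzihasanovic and Ng~\cite{FHN}, who end their paper by suggesting that the classification of entanglement might be easier to approach for fermions.

The classification problem asks when two states can be converted into each other by SLOCC. It is solved for three and four qubits~\cite{DVC,VDMV}. For three parties of unbounded dimension it is already the tensor isomorphism problem~\cite{GQ}, for which no efficient algorithm is known even when all the amplitudes are listed. One can hope for more in the two standard families of states with short descriptions: stabiliser states, and fermionic Gaussian states. The latter include Slater determinants and BCS states. They are also the matchgate signatures~\cite{Val,LMN}, and so the states that can be drawn in the fermionic ZW calculus without the structural swap~\cite{CMPV}.

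Tripartite stabiliser states decompose into EPR pairs and GHZ states~\cite{BFG}. With more parties, however, locally equivalent stabiliser states need not be related by local stabiliser operations: this is the failure of the LU--LC conjecture~\cite{JCWY}. For Gaussian states, the bipartite case was settled by Botero and Reznik~\cite{BR}. The closest earlier work on the multipartite case that we know is by Spee, Schwaiger, Giedke and Kraus~\cite{SSGK}, who study states with one mode per party, and list their classes for three and four parties.

With one mode per party, every local operation allowed by parity superselection is Gaussian. With $m$ modes, a party has exponentially many parameters at its disposal, of which only $O(m^2)$ are Gaussian. Non-Gaussian operations can also carry one Gaussian state to another: a bundle of EPR pairs is fixed by any invertible even map at one end, combined with its inverse transpose at the other. A classification has to account for all such operations.

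In this paper, we solve the classification problem for all pure Gaussian states. To a state $\psi$ of $n$ modes shared by $k$ parties, we attach an arrangement $A(\psi)$ of $k$ subspaces in a space of dimension at most $n$. Our main result, Theorem~\ref{thm:main}, says that \emph{two Gaussian states are SLOCC equivalent if and only if their arrangements are isomorphic, if and only if they are equivalent under local Gaussian operations}. Thus, for SLOCC, the fermionic counterpart of the LU--LC conjecture is true. It remains true with any number of copies and any catalyst, Gaussian or not.

In Section~\ref{sec:model}, we fix the notions of state and equivalence. In Section~\ref{sec:invariants}, we introduce an arrangement $K(\psi)$ of exponential size, which is respected by all invertible local operations, and show that for Gaussian states it is the exterior algebra of $A(\psi)$. Local operations do not respect the degrees in this exterior algebra; in Section~\ref{sec:rigidity}, we prove that $A(\psi)$ can nevertheless be recovered. This leads to the main theorem, and to a polynomial-time algorithm, in Section~\ref{sec:completeness}. In Section~\ref{sec:primes}, we prove unique factorisation, and in Section~\ref{sec:application} we apply it to three, four and five parties.

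\section{The model}\label{sec:model}

We use the model of~\cite{FHN}. All spaces are complex and finite-dimensional. A system is a $\mathbb{Z}_2$-graded Hilbert space, and $Z$ denotes its parity operator. A linear map is \emph{pure} if it preserves or reverses parity; we write $|f|\in\{0,1\}$ for the parity of a pure map or a homogeneous vector. A single fermionic mode is the space $B$ with even basis vector $\ket0$ and odd basis vector $\ket1$.

\begin{defi}
A \emph{$k$-partite state} is a non-zero vector $\psi\in H_1\otimes\dots\otimes H_k$ of definite parity. Two $k$-partite states, possibly on different spaces, are \emph{SLOCC equivalent}, written $\psi\sim\varphi$, if each is the image of the other under a tensor product $f_1\otimes\dots\otimes f_k$ of pure maps.

A state is \emph{concise} if, for each $i$, no non-zero linear functional on $H_i$ annihilates it.
\end{defi}

A pure map $f\in\End(H_i)$ acts on the whole system, with its Jordan--Wigner string, as
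\[
f^{(i)}:=Z^{|f|}\otimes\dots\otimes Z^{|f|}\otimes f\otimes 1\otimes\dots\otimes 1 .
\]
This assignment extends linearly to an injective algebra homomorphism. Its image $\cA_i$ is the \emph{local algebra} of the $i$-th party.

\begin{lem}\label{lem:concise}
\leavevmode
\begin{enumerate}[label=$(\alph*)$]
\item Every state is SLOCC equivalent to a concise state.
\item SLOCC equivalent concise states are related by a tensor product of invertible pure maps.
\item A state $\psi$ is concise if and only if $\dim\cA_i\psi=(\dim H_i)^2$ for all $i$.
\end{enumerate}
\end{lem}
\begin{proof}
Since $\psi$ has definite parity, the functionals on $H_i$ that annihilate it form a graded subspace. Their common kernel $H_i'$ is graded, and $\psi$ is a concise element of $\bigotimes_i H_i'$. The inclusions and orthogonal projections are even, which proves $(a)$.

If $(f_1\otimes\dots\otimes f_k)\psi$ is concise, each $f_i$ is surjective. Applying this in both directions gives $(b)$.

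For $(c)$, the kernel of $f\mapsto f^{(i)}\psi$ is graded. A pure $f$ belongs to it exactly when $\lambda\circ f$ annihilates $\psi$ for every functional $\lambda$. So the kernel is zero if $\psi$ is concise. Otherwise, for some $i$, it contains a pure map of rank one.
\end{proof}

If the parties share two states $\psi\in\bigotimes_i H_i$ and $\chi\in\bigotimes_i H'_i$, they share their \emph{product} $\psi\boxtimes\chi:=R(\psi\otimes\chi)$, where $R$ regroups the factors by fermionic swaps:
\begin{equation}\label{eq:R}
R\Big(\bigotimes_i x_i\otimes\bigotimes_i y_i\Big):=(-1)^{\sum_{j<i}|x_i||y_j|}\bigotimes_i\,(x_i\otimes y_i).
\end{equation}
Moving a pure map on one factor through $R$ only produces parity operators on other factors. Hence $\boxtimes$ respects SLOCC equivalence in each argument.

Now suppose that $H_i=B^{\otimes n_i}$, and let $n=\sum_i n_i$. Let $V_i$ be the span of the creation and annihilation operators of the modes of the $i$-th party, with their Jordan--Wigner strings. It has dimension $2n_i$ and generates $\cA_i$. On $V:=\bigoplus_i V_i$, the anticommutator
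\[
vw+wv=(v,w)\,1
\]
defines a non-degenerate symmetric bilinear form, for which the $V_i$ are mutually orthogonal. From now on, orthogonality and adjoints refer to such bilinear forms. A subspace $L$ is \emph{Lagrangian} if $L=L^\perp$.

\begin{defi}
A state $\psi\in B^{\otimes n}$ is \emph{Gaussian} if the isotropic subspace $L(\psi):=\{v\in V: v\psi=0\}$ has dimension $n$, that is, if it is Lagrangian.
\end{defi}

We use the following standard facts about these vectors, which are also known as pure spinors~\cite{Che}. Every Lagrangian $L\subseteq V$ is $L(\psi)$ for a Gaussian state $\psi$, unique up to a scalar. Moreover, $L$ has an isotropic complement $M$, and
\begin{equation}\label{eq:fock}
\Lambda M\to B^{\otimes n},\qquad m_1\wedge\dots\wedge m_d\mapsto m_1\cdots m_d\,\psi
\end{equation}
is an isomorphism. Under it, $m\in M$ acts by exterior multiplication, and $\ell\in L$ by contraction with $(\ell,-)$.

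\begin{defi}
We write $\psi\approx\varphi$ if $\varphi$ is obtained from $\psi$ by a sequence of the following \emph{local Gaussian moves}:
\begin{enumerate}
\item apply an operator $u\in V_i$ with $(u,u)\neq0$;
\item append an empty mode to a party, or remove its last mode if that is empty;
\item multiply by a non-zero scalar.
\end{enumerate}
\end{defi}

Each move is a tensor product of pure maps. Each can be undone, since $u^2$ is a non-zero scalar. So $\psi\approx\varphi$ implies $\psi\sim\varphi$.

The moves also preserve Gaussianity. Conjugation by $u$ acts on $V$ as minus the reflection in $u^\perp$, so $L(u\psi)$ is the reflection of $L(\psi)$. For the second move, let $c$ be the annihilation operator of an empty mode, and $V'$ the span of the operators of all other modes. Then $c\in L\subseteq c^\perp=V'\oplus\C c$, so
\begin{equation}\label{eq:empty}
L=(L\cap V')\oplus\C c,
\end{equation}
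and $L\cap V'$ is the annihilator of the state with that mode removed.

\begin{lem}\label{lem:moves}
Let $\psi$ be Gaussian.
\begin{enumerate}[label=$(\alph*)$]
\item For all $h\in\prod_i O(V_i)$, there is $\varphi\approx\psi$ with $L(\varphi)=hL(\psi)$.
\item There is $\varphi\approx\psi$, possibly on fewer modes, with $L(\varphi)\cap V_i=0$ for all $i$.
\end{enumerate}
\end{lem}
\begin{proof}
Part $(a)$ holds because orthogonal groups are generated by reflections. For $(b)$, a non-zero $v\in L(\psi)\cap V_i$ is isotropic. By Witt's theorem, some element of $O(V_i)$ takes it to the annihilation operator of the last mode of the $i$-th party. By $(a)$, we can then make that mode empty. We remove it, and conclude by induction on $n$.
\end{proof}

\section{Two invariants}\label{sec:invariants}

\begin{defi}
A \emph{$k$-arrangement} $X=(X_0;X_1,\dots,X_k)$ is a vector space $X_0$ with subspaces $X_1,\dots,X_k$. A morphism $X\to Y$ is a linear map $X_0\to Y_0$ that takes each $X_i$ into $Y_i$. Direct sums, tensor products and exterior powers are formed componentwise. We put
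\[
\Lambda X:=\bigoplus_{m\geq0}\Lambda^mX,\qquad \one:=\Lambda^0X=(\C;\C,\dots,\C).
\]
\end{defi}

We regard $\Lambda X$ only as an arrangement, with no grading and no multiplication. Note that $\Lambda(X\oplus Y)\cong\Lambda X\otimes\Lambda Y$.

An idempotent endomorphism $p$ splits $X$ into an image, with subspaces $pX_i$, and a kernel, with subspaces $X_i\cap\ker p$. For example, antisymmetrisation exhibits $\Lambda^mX$ as a direct summand of $X^{\otimes m}$. Arrangements are the representations with injective maps of a star-shaped quiver, so they satisfy the Krull--Schmidt theorem. We write $[X:P]$ for the multiplicity of an indecomposable $P$ as a summand of $X$.

\begin{defi}
For any state $\psi$, let
\[
K(\psi):=(H_1\otimes\dots\otimes H_k;\ \cA_1\psi,\dots,\cA_k\psi).
\]
For a Gaussian state with Lagrangian $L$, let $V_i^\circ$ be the projection of $L$ to $V_i$. We define $A(\psi)$ to be the arrangement formed by the space $\big(\bigoplus_iV_i^\circ\big)/L$ and the images of $V_1^\circ,\dots,V_k^\circ$ in it.
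\end{defi}

Local Gaussian moves do not change $A(\psi)$ up to isomorphism: this is clear for reflections, and follows from (\ref{eq:empty}) for empty modes. The orthogonal of $V_i^\circ$ in $V_i$ is $L^\perp\cap V_i=L\cap V_i$. Therefore
\begin{equation}\label{eq:A}
A(\psi)\cong(V\psi;V_1\psi,\dots,V_k\psi)\qquad\text{if $L\cap V_i=0$ for all $i$.}
\end{equation}

\begin{prop}[Invariance]\label{prop:invariance}
If $\psi\sim\varphi$ are concise, then $K(\psi)\cong K(\varphi)$.
\end{prop}
\begin{proof}
Let $\varphi=g\psi$, where $g=\bigotimes_i g_i$ and the $g_i$ are pure and invertible. We have $g_jZg_j^{-1}=\pm Z$, so $gf^{(i)}g^{-1}=\pm(g_ifg_i^{-1})^{(i)}$ for all pure $f$. Hence $g$ carries $\cA_i\psi$ onto $\cA_i\varphi$.
\end{proof}

\begin{prop}[Products]\label{prop:products}
For all states, $K(\psi\boxtimes\chi)\cong K(\psi)\otimes K(\chi)$. If $\psi$ and $\chi$ are concise, so is their product. If they are Gaussian, so is their product, and $A(\psi\boxtimes\chi)\cong A(\psi)\oplus A(\chi)$.
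\end{prop}
\begin{proof}
Let $f\in\End(H_i)$ and $g\in\End(H'_i)$ be pure. Comparing signs in (\ref{eq:R}), we find
\begin{equation}\label{eq:intertwine}
R\,(f^{(i)}\otimes1)\,R^{-1}=(f\otimes1)^{(i)},\qquad
R\,(Z^{|g|}\otimes g^{(i)})\,R^{-1}=(Z^{|g|}\otimes g)^{(i)}.
\end{equation}
In the second equation, $Z$ is the parity of $\bigotimes_j H_j$ on the left, and that of $H_i$ on the right. The products $(f\otimes1)^{(i)}(Z^{|g|}\otimes g)^{(i)}$ span the local algebra of the $i$-th party. Since $Z\psi=\pm\psi$, they send $\psi\boxtimes\chi$ to $\pm R(f^{(i)}\psi\otimes g^{(i)}\chi)$. So $R$ is the required isomorphism, and the claim about conciseness follows from Lemma~\ref{lem:concise}.$(c)$.

For systems of modes, (\ref{eq:intertwine}) identifies the mode operators of each party in the product with those of the two factors. The annihilator of $\psi\boxtimes\chi$ then contains $L(\psi)\oplus L(\chi)$. If both states are Gaussian, equality holds by dimension.
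\end{proof}

The two invariants are related by a form of Wick's theorem.

\begin{prop}[Second quantisation]\label{prop:wick}
A Gaussian state $\psi$ is concise if and only if $L(\psi)\cap V_i=0$ for all $i$. In that case,
\[
K(\psi)\cong\Lambda A(\psi).
\]
\end{prop}
\begin{proof}
Identify $B^{\otimes n}$ with $\Lambda M$ by (\ref{eq:fock}), so that $\psi=1$. Let $M_i$ be the projection of $V_i$ to $M$ along $L$. Then $V\psi=M$ and $V_i\psi=M_i$.

An element $m+\ell$ of $V_i$ acts as exterior multiplication by $m\in M_i$, plus a contraction. Both operators preserve $\Lambda M_i$, so $\cA_i\psi\subseteq\Lambda M_i$. Conversely,
\[
(m_1+\ell_1)\cdots(m_d+\ell_d)\,\psi=m_1\wedge\dots\wedge m_d+(\text{terms of lower degree in }\Lambda M_i)
\]
whenever all $m_j+\ell_j$ lie in $V_i$. Induction on $d$ gives $\cA_i\psi=\Lambda M_i$.

Since $\dim M_i=2n_i-\dim(L\cap V_i)$, the first claim follows from Lemma~\ref{lem:concise}.$(c)$. The second then follows from (\ref{eq:A}).
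\end{proof}

\section{Rigidity of the exterior algebra}\label{sec:rigidity}

An SLOCC equivalence of concise Gaussian states gives an isomorphism $\Lambda A(\psi)\cong\Lambda A(\varphi)$, which may mix the degrees. In this section, we show that this is enough to recover the part of degree one.

\begin{rem}
Such a statement fails in other tensor categories. If $x,y,z$ are characters of a torus with $xyz=1$, the representation $x\oplus y\oplus z$ and its dual have isomorphic exterior algebras, although they are generally not isomorphic. We will use the fact that, for arrangements, taking tensor powers eventually destroys the indecomposable structure that involves all parties.
\end{rem}

For $I\subseteq\{1,\dots,k\}$, write $X_I:=\bigcap_{i\in I}X_i$, with $X_\emptyset:=X_0$. Let $r(X):=\dim X_{\{1,\dots,k\}}$. Tensor products and exterior powers commute with intersections, as one sees by choosing bases adapted to two subspaces at a time. Hence
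\[
(X\otimes Y)_I=X_I\otimes Y_I,\qquad r(X\otimes Y)=r(X)\,r(Y),\qquad r(\Lambda X)=2^{r(X)}.
\]
Any linear projection onto $X_{\{1,\dots,k\}}$ is an endomorphism of $X$, so
\begin{equation}\label{eq:unit}
X\cong\one^{\oplus r(X)}\oplus X',\qquad r(X')=0.
\end{equation}

We call an indecomposable arrangement $P$ \emph{sincere} if $P_i\neq0$ for all $i$. If an arrangement has a zero subspace, then so do its summands and its tensor products with other arrangements. In particular, \emph{if $X$ has no sincere summand, neither has $X\otimes Y$}.

The next lemma is an instance of the nilpotence phenomenon found by Kinser for representations of rooted tree quivers~\cite{Kin}. We give a direct proof.

\begin{lem}[Nilpotence]\label{lem:nilpotence}
Let $k\geq1$ and $r(T)=0$. For all sufficiently large $d$, the arrangement $T^{\otimes d}$ has no sincere summand.
\end{lem}
\begin{proof}
It suffices to find one such $d$. We argue by induction on the number of non-empty sets $I$ with $T_I\neq0$. If there are none, every $T_i$ with $i\geq1$ is zero, and we take $d=1$.

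Otherwise, choose $I$ maximal with $T_I\neq0$. Since $r(T)=0$, we have $m:=k-|I|\geq1$. For each $j\notin I$, maximality gives $T_I\cap T_j=0$, so there is a linear projection $p_j$ of $T_0$ onto $T_I$ that vanishes on $T_j$. Consider the idempotent
\[
p:=\bigotimes_{j\notin I}p_j\quad\text{on } T_0^{\otimes m}.
\]
For $i\in I$, its image $T_I^{\otimes m}$ is contained in $T_i^{\otimes m}$. For $j\notin I$, it vanishes on $T_j^{\otimes m}$. So $p$ is an endomorphism, and it splits $T^{\otimes m}$ into an image $S$ and a kernel $T'$, where $S_j=0$ for $j\notin I$.

For every $J$, we have $T'_J=T_J^{\otimes m}\cap\ker p$. This is zero whenever $T_J=0$, and also for $J=I$. By the inductive hypothesis, some power $(T')^{\otimes d}$ has no sincere summand. Every other term in the expansion of $T^{\otimes md}=(S\oplus T')^{\otimes d}$ has a factor $S$, so it has none either.
\end{proof}

\begin{thm}[Rigidity]\label{thm:rigidity}
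Let $X,Y,C$ be $k$-arrangements with $r(C)>0$. If
\begin{equation}\label{eq:hyp}
\Lambda X\otimes C\cong\Lambda Y\otimes C,
\end{equation}
then $X\cong Y$.
\end{thm}
\begin{proof}
Applying $r$ to (\ref{eq:hyp}) gives $r(X)=r(Y)$. This settles the case $k=0$, and we proceed by induction on $k$.

A common summand $D$ can be removed from $X$ and $Y$, provided that we replace $C$ with $\Lambda D\otimes C$. So we may assume that $X$ and $Y$ have no indecomposable summand in common, and must prove that both are zero. By (\ref{eq:unit}), we now have $r(X)=r(Y)=0$.

\smallskip\noindent\emph{Step 1: $X\oplus Y$ has no sincere summand.}
Write $C\cong\one^{\oplus c}\oplus C'$, where $c>0$ and $r(C')=0$. Put
\[
T:=X\oplus Y\oplus C',
\]
so that $r(T)=0$. For a sincere summand $Q$ of $X\oplus Y$, define its \emph{depth} to be the largest $d\geq1$ such that $Q$ is a summand of $T^{\otimes d}$. This is finite by Lemma~\ref{lem:nilpotence}. Suppose that there are sincere summands, and let $P$ be one of least depth.

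We claim that $P$ is not a summand of $(X\oplus Y)\otimes T^{\otimes e}$ for any $e\geq1$. Otherwise, it is a summand of $Q\otimes T^{\otimes e}$ for some indecomposable summand $Q$ of $X\oplus Y$. This $Q$ must be sincere; let $d$ be its depth. Then $P$ is a summand of $T^{\otimes(d+e)}$, so its depth exceeds that of $Q$, against the choice of $P$.

Now expand
\[
\Lambda X\otimes C\cong C\oplus X^{\oplus c}\oplus(X\otimes C')\oplus\bigoplus_{m\geq2}\Big((\Lambda^mX)^{\oplus c}\oplus(\Lambda^mX\otimes C')\Big).
\]
The arrangements $X\otimes C'$, $\Lambda^mX$ and $\Lambda^mX\otimes C'$ are summands of $X\otimes T^{\otimes e}$ for $e=1$, $m-1$ and $m$, respectively. By the claim, only the first two terms of the expansion can contain $P$. The same holds for $Y$, so (\ref{eq:hyp}) gives
\[
[C:P]+c\,[X:P]=[C:P]+c\,[Y:P].
\]
Thus $P$ is a summand of both $X$ and $Y$, a contradiction.

\smallskip\noindent\emph{Step 2: $X\oplus Y$ is zero.}
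Suppose not. Among its indecomposable summands, choose $P$ whose support $\{i\geq1:P_i\neq0\}$ is maximal under inclusion. By Step 1, some $j$ lies outside this support.

For an arrangement $Q$, let $Q^-$ be the result of replacing $Q_j$ with $0$. Forgetting the $j$-th subspace commutes with $\Lambda$ and $\otimes$, and does not decrease $r(C)$. The inductive hypothesis therefore gives $X^-\cong Y^-$.

Let $Q$ be an indecomposable summand of $X\oplus Y$ such that $P$ is a summand of $Q^-$. The support of $Q$ contains that of $P$, so the two are equal by maximality. Then $Q^-=Q$, and $Q\cong P$. Since also $P^-=P$, we conclude that
\[
[X:P]=[X^-:P]=[Y^-:P]=[Y:P].
\]
Again $P$ is a common summand, a contradiction.
\end{proof}

\section{Completeness of the invariant}\label{sec:completeness}

It remains to turn an isomorphism of arrangements into a sequence of Gaussian moves. For later use, we allow a party to hold an odd number of Majorana operators, that is, a half-integer number of modes.

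\begin{defi}
A \emph{Majorana system} consists of spaces $V_1,\dots,V_k$ with non-degenerate symmetric bilinear forms, and a Lagrangian $L$ in their orthogonal sum $V$, such that $L\cap V_i=0$ for all $i$. An isomorphism is a family of isometries $V_i\to V_i'$ whose sum takes $L$ to $L'$. The \emph{arrangement} of the system is $V/L$ with the images of the $V_i$.
\end{defi}

A concise Gaussian state $\psi$ gives a Majorana system with arrangement $A(\psi)$. Every system in which all the $\dim V_i$ are even arises in this way, up to isomorphism.

The following square root argument is classical; see~\cite{MWZ,DW} for versions of it for flags and quivers.

\begin{lem}[Square root]\label{lem:root}
Majorana systems with isomorphic arrangements are isomorphic.
\end{lem}
\begin{proof}
Each $V_i$ embeds in $V/L$. So an isomorphism of the arrangements lifts to linear bijections $t_i\colon V_i\to V_i'$, whose sum $t$ satisfies $tL=L'$. Its adjoint satisfies
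\[
t^*L'=t^*\big((L')^\perp\big)=(t^{-1}L')^\perp=L.
\]
Hence $s:=t^*t$ is invertible and self-adjoint, and preserves $L$ and each $V_i$. An invertible complex matrix has a square root which is a polynomial in it; let $q$ be such a root of $s$. Then $q$ is also invertible and self-adjoint, and preserves the same subspaces. The map $h:=tq^{-1}$ satisfies $h^*h=1$, $hV_i=V_i'$ and $hL=L'$.
\end{proof}

\begin{thm}[Classification]\label{thm:main}
Let $\psi$ and $\varphi$ be $k$-partite Gaussian states, on any numbers of modes. The following are equivalent:
\begin{enumerate}[label=$(\alph*)$]
\item $\psi\approx\varphi$;
\item $\psi\sim\varphi$;
\item $\psi^{\boxtimes N}\boxtimes\chi\sim\varphi^{\boxtimes N}\boxtimes\chi$ for some $N\geq1$ and some state $\chi$, not necessarily Gaussian;
\item $A(\psi)\cong A(\varphi)$.
\end{enumerate}
\end{thm}
\begin{proof}
We have already seen that $(a)$ implies $(b)$, and that $(b)$ implies $(c)$. All four conditions are unaffected by local Gaussian moves. By Lemma~\ref{lem:moves}.$(b)$ and Proposition~\ref{prop:wick}, we may therefore take $\psi$ and $\varphi$ to be concise.

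Assume $(c)$. By Lemma~\ref{lem:concise}.$(a)$, we may take $\chi$ to be concise too. Then both products are concise, and Propositions~\ref{prop:invariance}, \ref{prop:products} and~\ref{prop:wick} give
\[
\Lambda\big(A(\psi)^{\oplus N}\big)\otimes K(\chi)\cong\Lambda\big(A(\varphi)^{\oplus N}\big)\otimes K(\chi).
\]
The vector $\chi$ lies in every subspace of $K(\chi)$, so $r(K(\chi))>0$. By Theorem~\ref{thm:rigidity}, we have $A(\psi)^{\oplus N}\cong A(\varphi)^{\oplus N}$. Comparing multiplicities gives $(d)$.

Assume $(d)$. By Lemma~\ref{lem:root}, each party has the same number of modes in both states, and $L(\varphi)=hL(\psi)$ for some $h\in\prod_iO(V_i)$. Since a Lagrangian determines its state up to a scalar, Lemma~\ref{lem:moves}.$(a)$ gives $(a)$.
\end{proof}

\begin{cor}[Decision procedure]\label{cor:algorithm}
Fix a number field $F\subseteq\C$. Let two $k$-partite Gaussian states be given by bases of their Lagrangians, written as $F$-linear combinations of creation and annihilation operators. Their SLOCC equivalence can be decided deterministically, in time polynomial in $k$, the number of modes, and the bit length of the coefficients.
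\end{cor}
\begin{proof}
Gaussian elimination computes $A(\psi)$ and $A(\varphi)$ over $F$. For states of at most $n$ modes, these are modules of dimension at most $3n$ over the path algebra of the star quiver, which has $2k+1$ generators. By the Noether--Deuring theorem, they are isomorphic over $\C$ if and only if they are isomorphic over $F$. Isomorphism of modules over a number field, presented by the matrices of a set of generators, is decidable in deterministic polynomial time by a theorem of Chistov, Ivanyos and Karpinski~\cite{CIK}.
\end{proof}

\begin{rem}
A basis of the Lagrangian is obtained by linear algebra from the other usual descriptions of a Gaussian state: a covariance matrix, the orbitals of a Slater determinant, or the skew-symmetric matrix whose Pfaffians are the amplitudes. The $2^n$ amplitudes themselves are never computed.
\end{rem}

\section{Primes and unique factorisation}\label{sec:primes}

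By Theorem~\ref{thm:main} and Lemma~\ref{lem:root}, the SLOCC classes of Gaussian states are the isomorphism classes of Majorana systems with even local dimensions. The product $\boxtimes$ corresponds to the orthogonal sum. We call a non-zero Majorana system \emph{prime} if it is not an orthogonal sum of two non-zero systems. Our description of the primes follows the general theory of forms in additive categories~\cite{QSS,DW}; we include the short proofs.

\begin{defi}
An arrangement $P$ is \emph{reduced} if any $k-1$ of its subspaces span $P_0$. In that case, let $N_P$ be the kernel of the sum map $\bigoplus_{i\geq1}P_i\to P_0$. The \emph{Gale dual} $P^\vee$ is the space $\big(\bigoplus_{i\geq1}P_i^*\big)/\Ann(N_P)$ with the images of the $P_i^*$.
\end{defi}

The subspace $N_P$ meets each $P_i$ trivially and projects onto it. Passing to the annihilator exchanges these two properties. So $P^\vee$ is reduced, its subspaces are copies of the $P_i^*$, and $P^{\vee\vee}\cong P$. Gale duality commutes with direct sums, and summands of reduced arrangements are reduced. Hence it preserves indecomposability. Since $L=L^\perp$, the arrangement of a Majorana system is reduced and isomorphic to its Gale dual.

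Every reduced $P$ gives a Majorana system
\[
V_i=P_i\oplus P_i^*,\qquad L=N_P\oplus\Ann(N_P),
\]
where the form on $V_i$ is given by the evaluation pairing. Its arrangement is $P\oplus P^\vee$. Reading $P_i$ as creation operators and $P_i^*$ as annihilation operators, we see that its state is the Slater determinant that fills the orbitals in $N_P$. We denote this state by $\sigma_P$.

\begin{lem}\label{lem:prime}
The arrangement of a prime system is either indecomposable, or of the form $P\oplus P^\vee$ with $P$ indecomposable.
\end{lem}
\begin{proof}
The endomorphisms of the arrangement are the maps $V\to V$ that preserve $L$ and each $V_i$. They are closed under adjoints. A self-adjoint idempotent other than $0$ and $1$ would split the system orthogonally. Since spectral projections are polynomials, every self-adjoint endomorphism has a single eigenvalue.

Suppose that $e\neq0,1$ is an idempotent endomorphism, of rank $\rho$ on $V$. The map $ee^*$ is self-adjoint and singular, so it is nilpotent. Hence $s:=e+e^*$ satisfies $\tr s=\tr s^2=2\rho$. If $\lambda$ is the eigenvalue of $s$, then
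\[
\lambda\dim V=\lambda^2\dim V=2\rho,
\]
so $\lambda=1$ and $\rho=\frac12\dim V$. This holds for every such $e$, so the summand $P$ defined by $e$ is indecomposable.

Since $s$ is invertible, $V=eV+e^*V$ and $L=eL+e^*L$. The first sum is direct by dimension, hence so is the second. The form identifies $e^*V$ with the dual of $eV$, party by party. A vector of $e^*V$ is orthogonal to $eL$ exactly when it is orthogonal to $L$, that is, when it lies in $e^*L$. Thus the arrangement on $e^*V/e^*L$ is $P^\vee$.
\end{proof}

\begin{thm}[Unique factorisation]\label{thm:primes}
For each reduced indecomposable arrangement $P$, there is exactly one prime system, up to isomorphism, whose arrangement has $P$ as a summand. This gives a bijection between unordered pairs $\{P,P^\vee\}$ and primes. Every Majorana system is an orthogonal sum of primes, uniquely up to order and isomorphism.
\end{thm}
\begin{proof}
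Factorisations exist by induction on dimension. Factorising the system of $\sigma_P$ produces a prime whose arrangement contains $P$.

By Lemma~\ref{lem:prime}, the arrangement of any such prime is either $P\oplus P^\vee$, or $P$ itself, in which case $P\cong P^\vee$. The two cases cannot both occur: by Lemma~\ref{lem:root}, the first system would then be the sum of two copies of the second. So the arrangement is determined by $P$, and by Lemma~\ref{lem:root} the prime is too.

It follows that distinct primes have no indecomposable summand in common. Uniqueness of the factorisation is then a consequence of the Krull--Schmidt theorem.
\end{proof}

\section{An application: three, four and five parties}\label{sec:application}

For three parties, consider the Gaussian states
\[
W:=\ket{100}+\ket{010}+\ket{001},\qquad G:=\ket{000}+\ket{011}+\ket{101}+\ket{110},
\]
and the EPR pair $E_{ij}:=\ket{00}+\ket{11}$ between parties $i$ and $j$, with no modes at the remaining party. In the fermionic ZW calculus, $W$ is the ternary black vertex and $E_{ij}$ is a wire. The state $G=\exp\big(\sum_{i<j}c_i^\dagger c_j^\dagger\big)\ket{000}$ is the GHZ state written in the Hadamard basis. These are the representatives familiar from three qubits~\cite{DVC}. We now show that they suffice for any number of modes.

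\begin{thm}[Tripartite normal form]\label{thm:three}
Every tripartite Gaussian state is SLOCC equivalent to exactly one of the states
\[
W^{\boxtimes w}\boxtimes E_{12}^{\boxtimes a}\boxtimes E_{13}^{\boxtimes b}\boxtimes E_{23}^{\boxtimes c}\boxtimes G^{\boxtimes\varepsilon},\qquad w,a,b,c\in\mathbb{N},\quad\varepsilon\in\{0,1\},
\]
and can be brought to it by local Gaussian moves. The commutative monoid of classes is generated by these five states, subject to the single relation
\[
G\boxtimes G\sim E_{12}\boxtimes E_{13}\boxtimes E_{23}.
\]
For a concise state $\psi$ on $(n_1,n_2,n_3)$ modes, the exponents are given by $w=r(A(\psi))$ and
\begin{equation}\label{eq:exponents}
\begin{aligned}
2a+\varepsilon&=n_1+n_2-n_3-w,\\
2b+\varepsilon&=n_1+n_3-n_2-w,\\
2c+\varepsilon&=n_2+n_3-n_1-w.
\end{aligned}
\end{equation}
\end{thm}
\begin{proof}
There are nine indecomposable $3$-arrangements~\cite{Gab}. Eight are the arrangements $\one_I$ on $\C$, for $I\subseteq\{1,2,3\}$, whose $i$-th subspace is $\C$ if $i\in I$ and $0$ otherwise. The ninth is the arrangement $\Pi$ of three distinct lines in a plane.

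The reduced ones are $\one_{12}$, $\one_{13}$, $\one_{23}$, which are self-dual, and $\Pi$ and $\one_{123}$, which are dual to each other. In suitable bases, $N_\Pi$ is spanned by $(1,1,1)$, so $\sigma_\Pi=W$ and $A(W)\cong\Pi\oplus\one_{123}$.

Let $\psi$ be concise. Since $A(\psi)$ is reduced and self-dual,
\[
A(\psi)\cong(\Pi\oplus\one_{123})^{\oplus w}\oplus\one_{12}^{\oplus m_{12}}\oplus\one_{13}^{\oplus m_{13}}\oplus\one_{23}^{\oplus m_{23}},
\]
where $w=r(A(\psi))$. The first subspace has dimension $2n_1=2w+m_{12}+m_{13}$, and similarly for the others. Solving these equations, we find that $m_{12},m_{13},m_{23}$ are the right-hand sides of (\ref{eq:exponents}). In particular, they have the same parity.

By Theorem~\ref{thm:main}, the tuple $(w;m_{12},m_{13},m_{23})$ is a complete invariant, and it is additive under $\boxtimes$. For $W$ it is $(1;0,0,0)$. For $E_{12}$, non-negativity forces it to be $(0;2,0,0)$, and likewise for the other pairs. For $G$, it is either $(1;0,0,0)$ or $(0;1,1,1)$. Invertible pure maps of a single mode are monomial, so they preserve the number of non-zero amplitudes. Hence $G\not\sim W$, and the second case holds.

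Each tuple whose last three entries have the same parity is a sum of these five tuples in exactly one way with $(0;1,1,1)$ used at most once. All the claims follow.
\end{proof}

\begin{rem}
The prime with arrangement $\one_{ij}$ is a pair of Majorana operators shared by two parties, which is half of an EPR pair. It is not itself a state of local modes. The state $G$ is a triangle of three such pairs, which explains the relation in Theorem~\ref{thm:three}.
\end{rem}

For four parties, Theorem~\ref{thm:primes} reduces the list of primes to the four subspace problem, solved by Nazarova and by Gelfand and Ponomarev~\cite{Naz,GP}. That problem is \emph{tame}: for given dimensions, there are only finitely many indecomposables outside at most one one-parameter family. The first family consists of four distinct lines in a plane, parametrised by their cross-ratio. Its Slater determinants give infinitely many classes with one mode per party.

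For five or more parties, the classification is \emph{wild}: it contains the problem of classifying pairs of matrices up to simultaneous similarity. One cannot expect a list of normal forms, although Corollary~\ref{cor:algorithm} still applies.

\begin{prop}
For $d\times d$ matrices $S_1,S_2$, let $P(S_1,S_2)$ be the $5$-arrangement in $\C^d\oplus\C^d$ formed by the two summands and the graphs of $1$, $S_1$ and $S_2$. The states $\sigma_{P(S_1,S_2)}$ and $\sigma_{P(S_1',S_2')}$ are SLOCC equivalent if and only if $(S_1,S_2)$ and $(S_1',S_2')$ are simultaneously similar.
\end{prop}
\begin{proof}
Write $P$ and $P'$ for the two arrangements. They are reduced, because any two of their first three subspaces span. The morphisms $P\to P'$ are the maps $f\oplus f$ with $fS_1=S_1'f$ and $fS_2=S_2'f$. So $P\cong P'$ exactly when the pairs are similar.

By Theorem~\ref{thm:main}, the states are equivalent if and only if $P\oplus P^\vee\cong P'\oplus(P')^\vee$. From the description of the morphisms, each summand of $P$ or $P'$ has dimensions $(2e;e,e,e,e,e)$ for some $e$. Its Gale dual has dimensions $(3e;e,e,e,e,e)$. Non-zero summands of these two kinds are never isomorphic, so the condition is equivalent to $P\cong P'$.
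\end{proof}

\section{Conclusions and outlook}

We have shown that the SLOCC class of a free-fermion state is determined by an arrangement of subspaces, whatever the number of parties and modes. In the language of~\cite{FHN}, if two states drawn without the structural swap can be converted into each other by attaching arbitrary local diagrams, then swap-free local diagrams suffice, and whether this is so can be decided efficiently. This carries out the classification envisaged there for the whole Gaussian fragment.

Our results concern pure states, local operations that respect parity superselection, and conversions in both directions. We have not treated mixed states, or equivalence under local unitaries. The latter would require an invariant that also records the Hermitian structure.

Conversion in one direction is another open problem. Up to local signs, the products of EPR pairs in Theorem~\ref{thm:three} are the matrix multiplication tensors, and $W^{\boxtimes n}$ is the multiplication tensor of the exterior algebra on $n$ generators. Already for three parties, then, it includes the question of how cheaply the wedge product reduces to matrix multiplication.

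Finally, the arrangement $K(\psi)$ is defined, and is multiplicative, for every state. It would be interesting to know how much of the entanglement it still records when a diagram contains a small number of structural swaps.

\end{document}
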